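\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{mainconj}{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Spher}{\operatorname{Spher}}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

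\title{The nilpotent and the elliptic Omnibus Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct counter-examples to the Omnibus Conjecture whose even-degree rational homotopy is finite dimensional and whose rational category is infinite. Their spherical homology can be prescribed, and one even class of positive degree and two spherical classes suffice. They disprove the ``nilpotent Omnibus Conjecture'' of F\'elix--Jessup--Murillo.

We also prove the ``elliptic Omnibus Conjecture'': a simply-connected space with finite dimensional rational homotopy and finite dimensional even-degree rational cohomology is rationally elliptic.
\end{abstract}

\maketitle

\section*{Introduction}

Several of the classical problems of Rational Homotopy Theory ask whether one finiteness property of a space forces another. Problem~5 in \cite[Chapter 39]{FHT}, Halperin's \emph{Omnibus Conjecture}, is of this kind. It concerns a simply-connected space $X$ of finite type for which $H^\even(X;\qq)$ and the image $\Spher_*(X)$ of the rational Hurewicz homomorphism are finite dimensional, and it predicts that $H^*(X;\qq)$ is finite dimensional. This is true if $\tilde H^\even(X;\qq)=0$, since then $X$ is rationally a wedge of odd spheres by a theorem of Baues \cite{Bau}.

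Amann \cite[Theorem A]{Ama} showed that it is false in general. For each $n\geq 2$ he found highly connected coformal spaces with infinite dimensional cohomology for which $\Spher_*(X)=\tilde H_\even(X;\qq)$ has dimension $n$. They arise by attaching infinitely many odd cells to a wedge of even spheres. They have category at most two, and their even-degree rational homotopy is infinite dimensional. So they do not touch the following two versions of the conjecture, both recorded in \cite{Ama} and, to our knowledge, open until now. The first is due to F\'elix--Jessup--Murillo \cite{FJM}, who showed that it implies Anick's conjecture on elliptic approximations; we use the slightly weaker wording of \cite{Ama}. The second was proposed by F\'elix and by Murillo.

\begin{mainconj}[nilpotent Omnibus Conjecture]\label{conjnil}
If $(\Lambda V,d)$ is a minimal Sullivan algebra with $V^1=0$, $\dim V^\even<\infty$ and $\dim H^\even(\Lambda V,d)<\infty$, then every element $v$ of a homogeneous basis of $V$ defines a nilpotent class in the cohomology of the quotient $(\Lambda V^{\geq\deg v},\bar d)$.
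\end{mainconj}

\begin{mainconj}[elliptic Omnibus Conjecture]\label{conjell}
If $X$ is simply-connected of finite type, and if $\pi_*(X)\otimes\qq$ and $H^\even(X;\qq)$ are finite dimensional, then so is $H^*(X;\qq)$.
\end{mainconj}

In this article we settle both. We begin with stronger counter-examples.

\begin{main}[counter-examples of infinite category]\label{theoA}
Let $K$ be a finite wedge of at least two simply-connected spheres, not all of odd dimension. Then there are a simply-connected rational space $X$ of finite type and a map $K\to X$ such that
\begin{enumerate}
\item the map induces isomorphisms
\[
H_\even(K;\qq)\cong H_\even(X;\qq)\quad\text{and}\quad \tilde H_*(K;\qq)\cong\Spher_*(X),
\]
\item $\dim\pi_\even(X)\otimes\qq<\infty$,
\item for some even $s$ there is a map $K(\qq,s)\to X$ which is injective on homotopy groups.
\end{enumerate}
In particular, $\cat X=\infty$ and $\dim H^*(X;\qq)=\infty$.
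\end{main}

The space $X$ is as highly connected as $K$. A wedge of $n\geq2$ even spheres gives examples with the same even and spherical homology as Amann's, and with (2) and (3) in addition. The choice $K=\mathbb S^{2k}\vee\mathbb S^{2l+1}$ gives
\[
\dim\tilde H^\even(X;\qq)=1\qquad\text{and}\qquad\dim\Spher_*(X)=2,
\]
and no counter-example has smaller numbers. The hypothesis on $K$ is necessary. Coformality is the one feature of Amann's examples that we give up, and in his situation it is incompatible with (2); see Remark~\ref{remsharp}.

\begin{maincor}\label{corB}
The nilpotent Omnibus Conjecture is false.
\end{maincor}

Condition (2) cannot be extended to all degrees. Write $b_i=\dim H^i(X;\qq)$.

\begin{main}[growth of even Betti numbers]\label{theoC}
Let $X$ be a simply-connected space of finite type with $\dim\pi_*(X)\otimes\qq<\infty$. Then there are an integer $e\geq0$ and constants $c_1,c_2>0$ such that
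\[
\frac{c_1}{(1-t)^e}\ \leq\ \sum_i b_{2i}t^{2i}\ \leq\ \sum_i b_it^i\ \leq\ \frac{c_2}{(1-t)^e}
\qquad\text{for } 0\leq t<1 .
\]
In particular, the elliptic Omnibus Conjecture is true.
\end{main}

The exponent $e$ can be read off from the minimal model, see \eqref{eqe}.

\bigskip

The idea behind Theorem~\ref{theoA} is to find a finite complex $B$ with an odd class $\alpha$ which vanishes on homotopy but acts injectively on $H^\even(B)$ by multiplication. Killing $\alpha$ creates a polynomial generator in the minimal model and no new even cohomology. As in \cite{Ama}, we obtain $B$ from a Lie model by attaching odd cells to spheres. What is new is that we also attach cells along relations among the attaching maps, in order to produce cup products.

For Theorem~\ref{theoC} we show that the cohomology grows exactly at the rate $e$. Then either the even and the odd Betti numbers agree to leading order, or there are $e$ algebraically independent even classes. The main device is to adjoin a second copy of the even generators. This leads to a complex of finitely generated modules over a polynomial ring with the same growth, and so brings in commutative algebra.

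\bigskip

\noindent\textbf{Structure of the article.} Section~\ref{secpre} collects preliminaries. Theorem~\ref{theoA} is proved in Section~\ref{secA}, and Theorem~\ref{theoC} in Section~\ref{secell}. In Section~\ref{secnil} we deduce Corollary~\ref{corB} and explain what the examples mean for Anick's conjecture, which remains open.

\section{Preliminaries}\label{secpre}

Our reference for Rational Homotopy Theory is \cite{FHT}. Spaces are simply-connected and of finite type, and (co)homology has rational coefficients. We write $|v|$ for the degree of $v$.

\subsection{Models and spherical homology}\label{subsecmod}

A minimal free chain Lie algebra $(\LL_W,\delta)$ of finite type is the model of a space $B$ with $\tilde H_{i+1}(B)=W_i$. Under this identification $\Spher_*(B)$ consists of the linear parts of the cycles of $\LL_W$ \cite[Chapter 24]{FHT}. Dually, a cohomology class vanishes on $\Spher_*(B)$ if and only if it is represented by a decomposable cocycle of the minimal Sullivan model.

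Cup products are dual to the quadratic part of $\delta$. Namely, let $u\neq u'$ belong to a homogeneous basis of $W$, and let $\beta$ be the linear form on $\LL_W$ which takes the coefficient of $[u,u']$. In the cochain algebra $C^*(\LL_W,\delta)$ we have $d\beta=\pm u^*u'^*\pm\beta\circ\delta$, and $\beta\circ\delta$ vanishes on brackets. Hence
\begin{equation}\label{eqcup}
\langle u^*\cdot u'^*,w\rangle=\pm\beta(\delta w)\qquad\text{for } w\in W .
\end{equation}

We shall also use the mapping theorem \cite[Chapter 28]{FHT}: if $Y\to X$ is injective on rational homotopy groups, then $\cat Y\leq\cat X$. Recall that $\cat K(\qq,s)=\infty$ for even $s$, and that $\cat X<\infty$ if $\dim H^*(X)<\infty$.

\subsection{Poincar\'e series}

For a graded vector space $M$ which is bounded below and of finite type, set $P_M(t)=\sum_j\dim M^j\,t^j$ and $\chi_M(t)=P_M(-t)$. All such series below converge for $0<t<1$, and the symbol $O(\cdot)$ refers to $t\to1^-$.

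Suppose that $M'$ is the cohomology of $M$ for a differential of degree $+1$, or the limit of a spectral sequence which starts at $M$ and has such differentials. Then $P_M=P_{M'}+(1+t)P_I$ for some $I$ with $P_I\leq P_M$. Therefore
\begin{equation}\label{eqeuler}
P_{M'}(t)\leq P_M(t)\qquad\text{and}\qquad|\chi_M(t)-\chi_{M'}(t)|\leq(1-t)P_M(t).
\end{equation}

\subsection{A parity lemma}

The following is a $\zz/2$-graded form of Baues' theorem.

\begin{lemma}\label{lemparity}
Let $A=(\Lambda V,d)$ be a minimal Sullivan algebra with $V^1=0$ and $\dim V<\infty$, and let $\kk$ be a field of characteristic zero. Let $\kk\otimes A\to M\to\kk$ be morphisms of $\zz/2$-graded commutative differential $\kk$-algebras, and let $\fm_A\subseteq\kk\otimes A$ and $\fm_M\subseteq M$ be the kernels of the maps to $\kk$. If $H^\even(M)=\kk$, then
\[
H^\even(\fm_A/\fm_A^2)\to H^\even(\fm_M/\fm_M^2)
\]
is zero.
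\end{lemma}

\begin{proof}
For an augmentation ideal $\fm$ consider the Harrison complex
\[
\mathcal H(\fm)=\bigoplus_{k\geq1}(\Sigma\fm)^{\otimes k}/\text{shuffles},
\]
where $\Sigma$ changes parity. It has a natural chain map $\pi\colon\mathcal H(\fm)\to\Sigma(\fm/\fm^2)$. For a free graded-commutative algebra with zero differential, $\pi$ is a quasi-isomorphism; this is the Koszul property of the commutative operad \cite[Section 13.1]{LV}.

The algebra $\kk\otimes A$ is free on the elements $v-\epsilon(v)$, where $\epsilon$ is the augmentation and $v$ runs through a homogeneous basis of $V$. Give $v-\epsilon(v)$ the weight $N^{|v|}$ with $N$ large. Since $dv$ involves only generators of smaller degree, $d$ strictly lowers weights. The increasing weight filtration now shows that $\pi$ is a quasi-isomorphism for $\fm_A$.

Next filter $\mathcal H(\fm_M)$ increasingly by $k$. In characteristic zero the $k$-th quotient has cohomology $(\Sigma H(\fm_M))^{\otimes k}/\text{shuffles}$, which is even. So $\mathcal H(\fm_M)$ has no odd cohomology. The claim follows from the naturality of $\pi$.
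\end{proof}

\section{Proof of Theorem \ref{theoA}}\label{secA}

We first treat a wedge $K$ of two spheres, at least one of them even-dimensional. Its Lie model is $(\LL_{\langle a,b\rangle},0)$ with $|b|$ odd. We regard this Lie algebra as a subspace of the tensor algebra and bigrade it by the numbers of letters $a$ and $b$.

\begin{constr}\label{constr}
We extend $(\LL_{\langle a,b\rangle},0)$ by finitely many generators of even degree to the model of a space $B\supseteq K$, and we specify a class $\alpha\in H^{s+1}(B)$ with $s$ even.

\smallskip
\noindent\emph{Case I: $|a|$ is even.} Define the odd elements
\[
v=[a,b],\qquad p=[b,[v,v]],\qquad q=[v,[b,b]] .
\]
By the Jacobi identity,
\[
[b,p]+[v,q]=\tfrac12[[b,b],[v,v]]+\tfrac12[[v,v],[b,b]]=0 .
\]
So we may adjoin generators $z,z',w$ with
\[
\delta z=p,\qquad\delta z'=q,\qquad\delta w=[b,z]+[v,z'] .
\]
Set $\alpha=z^*$ and $s=|z|=2|a|+3|b|+1$.

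\smallskip
\noindent\emph{Case II: $|a|$ is odd.} Write $b_i=\ad^i(a)(b)$, and set
\[
p=[b_0,b_5]-[b_1,b_4]-[b_2,b_3],\qquad q=b_6 .
\]
We have $[a,[b_i,b_j]]=[b_{i+1},b_j]-(-1)^i[b_i,b_{j+1}]$ and $[b_3,b_3]=0$. Hence $[a,p]+[b,q]=0$. Apply to this identity the even derivation $\sigma$ given by $\sigma a=b$ and $\sigma b=0$. We obtain
\[
[a,p']+[b,q']=0,\qquad\text{where } p'=\sigma p,\quad q'=p+\sigma q .
\]
The elements $p$ and $q'$ have bidegree $(5,2)$, while $q$ and $p'$ have bidegrees $(6,1)$ and $(4,3)$. Both $p$ and $q'$ are non-zero. Indeed,
\begin{gather*}
b_1=ab+ba,\qquad b_4=a^4b-2a^2ba^2+ba^4,\qquad b_5=ab_4+b_4a,\\
q=a^6b-3a^4ba^2+3a^2ba^4-ba^6 .
\end{gather*}
Thus $b^2a^5$ has coefficient $1$ in $p$, and $baba^4$ has coefficient $0$ in $p$ and $2$ in $\sigma q$.

Let $Z$ be a copy of the word length $7$ part of $\LL_{\langle a,b\rangle}$, shifted up by one degree. Write $\hat u\in Z$ for the copy of $u$. Adjoin $Z$ and two further generators $w,w'$ with
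\[
\delta\hat u=u,\qquad\delta w=[a,\hat p]+[b,\hat q],\qquad\delta w'=[a,\hat p']+[b,\hat q'] .
\]
Let $\alpha$ be a linear form on $Z$ which is supported in bidegree $(5,2)$ and is non-zero on $\hat p$ and on $\hat q'$. Set $s=5|a|+2|b|+1$.
\end{constr}

\begin{prop}\label{propB}
In both cases $\dim K\leq s$, $\alpha|_K=0$ and $H^\even(B)\cong H^\even(K)$. Moreover,
\begin{enumerate}
\item[(i)] $\Spher_{\leq s+1}(B)=\tilde H_*(K)$,
\item[(ii)] multiplication by $\alpha$ is injective on $H^\even(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertions are clear, since the new generators correspond to odd cells. Extend the bigrading to the new generators so that $\delta$ preserves it. The generators $w,w'$ have degree greater than $s$, so they play no role in (i).

In Case I the generators $z'$ and $z$ have bidegrees $(1,3)$ and $(2,3)$. The decomposable elements of these bidegrees lie in $\LL_{\langle a,b\rangle}+\qq[a,z']$. So (i) holds if $p$ and $[a,q]$ are linearly independent. We have
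\[
v=ab-ba,\qquad p=2(bv^2-v^2b),\qquad q=2(vb^2-b^2v).
\]
The word $a^2b^3$ occurs in $[a,q]$ but not in $p$, and $b^2a^2b$ occurs in $p$. This proves (i). The quadratic part of $\delta w$ is $[b,z]$. By \eqref{eqcup}, multiplication by $\alpha$ maps the basis $1,b^*$ of $H^\even(B)$ to $z^*,\pm w^*$. This proves (ii).

In Case II the decomposable elements whose bidegree has sum $7$ lie in $\LL_{\langle a,b\rangle}$ and are cycles, while $\delta$ is injective on $Z$. This proves (i). By \eqref{eqcup} the basis $1,a^*,b^*$ is mapped to the independent classes $\alpha$, $\pm\alpha(\hat p)\,w^*$ and $\pm\alpha(\hat q')\,w'^*$.
\end{proof}

\begin{prop}\label{propY}
Let $Y$ be the homotopy fibre of $\alpha\colon B_\qq\to K(\qq,s+1)$. The inclusion of $K$ lifts to $Y$ and induces isomorphisms
\[
H_\even(K)\cong H_\even(Y)\qquad\text{and}\qquad\tilde H_*(K)\cong\Spher_{\leq s}(Y).
\]
The fibre inclusion $K(\qq,s)\to Y$ of $Y\to B_\qq$ is injective on homotopy groups.
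\end{prop}

\begin{proof}
By Proposition~\ref{propB}(i) the class $\alpha$ vanishes on spherical homology. So the long exact homotopy sequence gives the last assertion. The lift exists because $\alpha|_K=0$. Since $\alpha\neq0$, the map $Y\to B_\qq$ is a homology isomorphism in degrees at most $s$. With (i) this identifies $\Spher_{\leq s}(Y)$.

It remains to show that $H^\even(B)\to H^\even(Y)$ is onto. A model of $Y$ is $\Lambda V_B\otimes\Lambda x$, where $|x|=s$ and $dx$ is a cocycle representing $\alpha$. Let $\sum_{i\leq k}c_ix^i$ be an even cocycle with $k\geq1$ and $c_i\in\Lambda V_B$. Then $dc_k=0$ and $k\,c_k\,dx=-dc_{k-1}$. By Proposition~\ref{propB}(ii) we get $c_k=dc$ for some $c$. Subtracting $d(cx^k)$ lowers $k$, and we conclude by induction.
\end{proof}

The next lemma removes the even homotopy of high degree. Killing even cohomology by odd generators is the procedure used in \cite{FJM}. Our point is that it can be carried out compatibly with a map from $Y$.

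\begin{lemma}\label{lemtrunc}
Let $Y$ be a rational space, and let $N$ be even. Suppose that $H^i(Y)=0$ for all even $i>N$. Then there is a map $Y\to X$ to a rational space which induces isomorphisms on $\pi_i$ and $H_i$ for $i\leq N$, and such that
\[
\pi_i(X)=H_i(X)=0\ \text{ for even } i>N,\qquad\Spher_{>N}(X)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda V$ be the minimal model of $Y$, and start with the inclusion $\Lambda V^{\leq N}\to\Lambda V$. It is a cohomology isomorphism in degrees at most $N$. For $j=N+1,N+3,\dots$ in turn, adjoin generators of degree $j$ whose differentials represent a basis of $H^{j+1}$ of the algebra constructed so far. The morphism to $\Lambda V$ extends, because $H^{j+1}(Y)=0$.

There are no elements of degree one. So this step kills $H^{j+1}$ and leaves the cohomology of lower degree unchanged. The new differentials are decomposable for degree reasons. By their choice, no cocycle has a non-zero linear part in the new generators. The union is a minimal Sullivan algebra of finite type, and we let $X$ be its realisation.
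\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{theoA}}]
Suppose first that $K$ consists of two spheres. Apply Lemma~\ref{lemtrunc} with $N=s$ to the space $Y$ of Proposition~\ref{propY}.

\smallskip
\noindent\textbf{ad (1).} In degrees at most $s$ the spaces $X$ and $Y$ have the same homology and the same spherical homology. In higher degrees $X$ has neither even nor spherical homology. So Proposition~\ref{propY} applies.

\smallskip
\noindent\textbf{ad (2).} The space $X$ is of finite type and has no even homotopy above degree $s$.

\smallskip
\noindent\textbf{ad (3).} The composition $K(\qq,s)\to Y\to X$ is injective on $\pi_s$.

\smallskip
In general write $K=K_0\vee K_1$, where $K_0$ consists of two spheres, not both odd. Let $X_0$ be the space just obtained from $K_0$. The rationalisation of $X_0\vee K_1$ satisfies (1) and (3), since both summands are retracts. Another application of Lemma~\ref{lemtrunc}, with an even $N\geq\max(s,\dim K)$, preserves these properties and yields (2).

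The final assertion follows from (3) and the mapping theorem.
\end{proof}

\begin{rem}\label{remsharp}
The theorem is sharp in the following respects.

(a) By Baues' theorem a counter-example to the Omnibus Conjecture has $\tilde H^\even(X)\neq0$. It also has $\dim\Spher_*(X)\geq2$. Otherwise, building the minimal Sullivan model degree by degree shows that $H^*(X)$ is generated by one element, and then it is finite dimensional if $H^\even(X)$ is. So the hypothesis on $K$ is necessary.

(b) If all spheres of $K$ are even, no coformal $X$ satisfies (1)--(3). Indeed, by (1) its homotopy Lie algebra $L$ would be generated by a finite dimensional space $U$ of odd elements, so that $L_\even=[U,L_\odd]$. By (2) we would get $\dim L<\infty$, and Theorem~\ref{theoC} would contradict (3).
\end{rem}

\section{The elliptic Omnibus Conjecture}\label{secell}

Throughout this section $A=(\Lambda V,d)$ is a minimal Sullivan algebra with $V^1=0$ and $\dim V<\infty$. We abbreviate $P=P_{H(A)}$ and $\chi=\chi_{H(A)}$.

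\subsection{The exponent}

Choose homogeneous bases $x_1,\dots,x_n$ of $V^\even$ and $y_1,\dots,y_m$ of $V^\odd$, and let $S=\qq[x_1,\dots,x_n]$. Decompose
\[
d=d_{-1}+d_1+d_3+\dots,
\]
where $d_k$ raises the number of factors $y_j$ by $k$. Thus $d_{-1}$ is Halperin's pure differential \cite{Hal}. Write
\[
d_{-1}y_j=f_j\in S,\qquad d_1g=\sum_jy_j\,\theta_j(g)\quad\text{for } g\in S .
\]
The $\theta_j$ are derivations of $S$ of negative degree $1-|y_j|$. Let $(f)=(f_1,\dots,f_m)$. Evaluate $d_{-1}d_1+d_1d_{-1}=0$ on $x_i$ and on $y_k$, and evaluate $d_1^2+d_{-1}d_3+d_3d_{-1}=0$ on $x_i$. This gives
\begin{equation}\label{eqrel}
\sum_jf_j\,\theta_j(x_i)=0,\qquad\theta_j(f_k)\in(f),\qquad[\theta_j,\theta_k]\in\sum_lS\theta_l\ \bmod (f).
\end{equation}

For a homogeneous prime $\fp\supseteq(f)$ of $S$, let $r(\fp)$ be the rank of the matrix $(\theta_jx_i)$ over the domain $S/\fp$. We define
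\begin{equation}\label{eqe}
e=\max_\fp\big(\dim S/\fp-r(\fp)\big).
\end{equation}
By minimality $r(S^+)=0$, so $e\geq0$. If $\fp$ is minimal over $(f)$, the first relation in \eqref{eqrel} shows that $(f)S_\fp$ is generated by $m-r(\fp)$ elements. By Krull's height theorem,
\begin{equation}\label{eqkrull}
n-m\leq\dim S/\fp-r(\fp)\leq e\qquad\text{for $\fp$ minimal over $(f)$.}
\end{equation}

Each $\fp$ as above gives a morphism $\psi\colon A\to(S/\fp,0)$ which kills the $y_j$.

\subsection{The lower bound}

\begin{prop}\label{proplower}
There is $c>0$ with $P(t)\geq c\,(1-t)^{-e}$ for $0\leq t<1$.
\end{prop}

\begin{proof}
Let $\fp$ attain the maximum in \eqref{eqe}. Put $D=S/\fp$ and $r=r(\fp)$, and let $\kk$ be the field of fractions of $D$.

Adjoin odd generators to $A$ which kill the kernel of $H^\even(A)\to D$, and extend $\psi$ by zero on them. Repeat this countably many times. We obtain an algebra $A'\supseteq A$ for which $\psi\colon H^\even(A')\to D$ is injective. Let $c_1,\dots,c_k$ be a homogeneous transcendence basis of its image, and choose representing cocycles. These lie in a subalgebra obtained from $A$ by successively adjoining finitely many odd generators, say $N$ of them. Each such step at most doubles the Poincar\'e series on $[0,1)$. Hence
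\[
2^NP(t)\geq\prod_{i=1}^k(1-t^{|c_i|})^{-1},
\]
and it suffices to show that $k\geq\dim D-r$.

The chosen cocycles make $A'$ an algebra over $\qq[c]=\qq[c_1,\dots,c_k]$. Form the $\zz/2$-graded algebra $\kk\otimes_{\qq[c]}A'$, with augmentation $\epsilon(\lambda\otimes u)=\lambda\psi(u)$. By flatness its even cohomology is $\kk\otimes_{\qq(c)}\kk'$, where $\kk'\subseteq\kk$ is the field of fractions of $H^\even(A')$. As $\kk'$ is finite over $\qq(c)$, this is a finite product of fields, and $\epsilon$ is the projection to a factor $\kk$. Invert a cocycle which represents the idempotent of this factor. The resulting augmented algebra $M$ has $H^\even(M)=\kk$.

Let $\vartheta$ be a derivation of $\kk$ over $\qq(c)$. Then $\lambda\otimes u\mapsto\lambda\,\vartheta(\psi u)$ is a $\kk$-linear derivation with respect to $\epsilon$. It extends to $M$, and it vanishes on odd elements and on boundaries. So it defines a linear form on $H^\even(\fm_M/\fm_M^2)$.

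Now let $\lambda\in\kk^n$ satisfy $\sum_i\lambda_i\psi(\theta_jx_i)=0$ for all $j$. Then $\sum_i\lambda_i(x_i-\psi x_i)$ is a cocycle in $\fm_A/\fm_A^2$. Lemma~\ref{lemparity} yields
\[
\sum_i\lambda_i\,\vartheta(\psi x_i)=0 .
\]
The vectors $\lambda$ form a space of dimension $n-r$. The vectors $(\vartheta(\psi x_i))_i$ form a space of dimension $\dim D-k$. Since these spaces are orthogonal, $\dim D-k\leq r$.
\end{proof}

\subsection{The upper bound and the Euler series}

Let $R=S[\xi_1,\dots,\xi_n]$ be graded by $|\xi_i|=-|x_i|$, and set $\mu_j=\sum_i\theta_j(x_i)\xi_i$. By \eqref{eqrel} we have $\sum_jf_j\mu_j=0$. Hence
\[
C=R\otimes\Lambda(y_1,\dots,y_m),\qquad Q=\sum_j\Big(f_j\frac{\partial}{\partial y_j}+\mu_j\,y_j\Big)
\]
is a complex with differential of degree $+1$. The operators $y_j$ and $\partial/\partial y_j$ are null-homotopies for $f_j$ and $\mu_j$. So $H(C)$ is a finitely generated graded module over $R/(f,\mu)$.

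A minimal prime of $(f,\mu)$ is homogeneous and lies over some homogeneous $\fp\supseteq(f)$. The fibre over $\fp$ is a linear space of dimension $n-r(\fp)$. Therefore
\begin{equation}\label{eqdim}
\dim R/(f,\mu)\leq n+e .
\end{equation}

Let $G=\qq[\zeta_1,\dots,\zeta_n]$ with $|\zeta_i|=|x_i|$, and let $\xi_i$ act on $G$ as $\partial/\partial\zeta_i$. For a finitely generated graded $R$-module $N$ set
\[
T(N)=\bigoplus_{p=0}^n\Tor_p^{\qq[\xi]}(N,G),
\]
graded by the internal degree minus $p$. Computing with a resolution by finitely generated free $R$-modules shows that $T(N)$ is bounded below and of finite type. The induction in the next lemma is modelled on Bernstein's finiteness argument for modules over the Weyl algebra \cite{Ber}.

\begin{lemma}\label{lemT}
If $N$ has Krull dimension at most $k$, then $P_{T(N)}=O((1-t)^{-k})$.
\end{lemma}

\begin{proof}
We use induction on $k$. By a prime filtration we may assume that $N=R/\fq$ for a homogeneous prime $\fq$.

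If $\fq$ contains all $\xi_i$, then $T(N)=N\otimes\Tor^{\qq[\xi]}(\qq,G)$. The second factor is one-dimensional, being the de Rham cohomology of $G$. The first is a graded quotient of $S$, so its Hilbert series has a pole of order at most $k$.

Otherwise some $\xi_i$ is a non-zero-divisor on $N$, and $N/\xi_iN$ is zero or has dimension less than $k$. The kernel $I$ of $\xi_i$ on $T(N)$ is a shifted quotient of $T(N/\xi_iN)$. Moreover
\[
\dim T(N)^j\leq\dim I^j+\dim T(N)^{j-|x_i|}.
\]
Hence $P_{T(N)}\leq P_I/(1-t^{|x_i|})$, and the claim follows.
\end{proof}

The next lemma is a vanishing statement of Serre's type for two-periodic complexes; see \cite{BMTW,KO} for the general theory. We give a direct proof.

\begin{lemma}\label{lemvanish}
Let $(\mathcal O,\fm)$ be a regular local $\qq$-algebra of dimension $k<m$. Let $f_1,\dots,f_m,\mu_1,\dots,\mu_m$ generate an $\fm$-primary ideal $J$, and suppose that $\sum f_j\mu_j=0$. Then the even and the odd cohomology of $(\mathcal O\otimes\Lambda(y_1,\dots,y_m),Q)$ have the same length.
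\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$ and $m\geq2$. The operator $Q$ is Clifford multiplication by the vector $(f,\mu)$ on the spinor module of the split quadratic form $\sum f_j\mu_j$. Thus applying an element $\gamma\in\mathrm{SO}_{2m}(\qq)$ to $(f,\mu)$ does not change the complex, up to isomorphism and a possible exchange of parities.

We choose $\gamma$ so that $f_1,\dots,f_k$ becomes a regular sequence. The ring $\bigoplus_iJ^i/\fm J^i$ has dimension $k$. It defines a subscheme $\Gamma$ of dimension $k-1$ in the smooth quadric in $\mathbb P^{2m-1}$ over the residue field. Since $k<m$, the linear section $\Pi$ of the quadric given by the vanishing of the first $k$ coordinates has codimension $k$. The group $\mathrm{SO}_{2m}$ acts transitively on the quadric, and its rational points are Zariski dense. By a dimension count, $\gamma\Gamma\cap\Pi=\emptyset$ for a general $\gamma$. After applying it we have $J^{i+1}\subseteq(f_1,\dots,f_k)+\fm J^{i+1}$ for large $i$. By Nakayama's lemma $f_1,\dots,f_k$ is a system of parameters, hence a regular sequence.

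Now consider the projection to $\mathcal O/(f_1)\otimes\Lambda(y_2,\dots,y_m)$. It is a chain map. Its kernel consists of the elements $f_1u+y_1u'$ with $u,u'\in\mathcal O\otimes\Lambda(y_2,\dots,y_m)$, and it is contracted by $f_1u+y_1u'\mapsto y_1u$. Repeating this step, we find that our complex is quasi-isomorphic to
\[
\mathcal O/(f_1,\dots,f_k)\otimes\Lambda(y_{k+1},\dots,y_m).
\]
Since $k<m$, the even and the odd part of this complex have the same finite length. So the same holds for its cohomology.
\end{proof}

\begin{prop}\label{propupper}
We have $P(t)=O((1-t)^{-e})$. If $e>n-m$, then moreover $\chi(t)=O((1-t)^{1-e})$.
\end{prop}

\begin{proof}
Let $\tilde A=A\otimes G$ with $d\zeta_i=dx_i$. The elements $\zeta_i-x_i$ are cocycles, so $\tilde A\cong A\otimes(G,0)$. Hence
\begin{equation}\label{eqtilde}
P_{H(\tilde A)}=\frac{P}{\prod_i(1-t^{|x_i|})},\qquad\chi_{H(\tilde A)}=\frac{\chi}{\prod_i(1-t^{|x_i|})} .
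\end{equation}

Give $x_i$, $y_j$, $\zeta_i$ the weights $|x_i|$, $|y_j|+1$, $|x_i|+2$. The differential does not lower weights. Its weight-preserving part is
\[
x_i\mapsto0,\qquad y_j\mapsto f_j,\qquad\zeta_i\mapsto\sum_jy_j\,\theta_j(x_i).
\]
This is the differential of $C\otimes_{\qq[\xi]}G$. The weight filtration is finite in each degree, so it gives a spectral sequence from $H(C\otimes_{\qq[\xi]}G)$ to $H(\tilde A)$.

Since $C$ is free over $\qq[\xi]$, a graded projective resolution of $G$ of length $n$ gives a second spectral sequence, from $T(H(C))$ to $H(C\otimes_{\qq[\xi]}G)$. The differentials of both have degree $+1$. By \eqref{eqeuler}, \eqref{eqdim} and Lemma~\ref{lemT},
\[
P_{H(\tilde A)}=O\big((1-t)^{-n-e}\big),\qquad\chi_{H(\tilde A)}\equiv\chi_{T(H(C))},
\]
where $\equiv$ denotes equality up to $O((1-t)^{1-n-e})$. With \eqref{eqtilde} this proves the first claim.

For the second claim, consider graded modules $N$ of dimension at most $n+e$. By the long exact sequence, \eqref{eqeuler} and Lemma~\ref{lemT}, the series $\chi_{T(N)}$ is additive on short exact sequences up to $\equiv$. Likewise, a shift by $j$ multiplies it by $(-1)^j$ up to $\equiv$, and it is $\equiv0$ if $\dim N<n+e$. All degrees in $R$ are even. So prime filtrations of $H^\even(C)$ and $H^\odd(C)$ give
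\[
\chi_{T(H(C))}\equiv\sum_\fq\Big(\operatorname{length}H^\even(C)_\fq-\operatorname{length}H^\odd(C)_\fq\Big)\,\chi_{T(R/\fq)} .
\]
Here $\fq$ runs through the minimal primes of $(f,\mu)$ with $\dim R/\fq=n+e$. The regular local ring $R_\fq$ has dimension $n-e$. If $e>n-m$, this is less than $m$, and all coefficients vanish by Lemma~\ref{lemvanish}. We conclude by \eqref{eqtilde}.
\end{proof}

\subsection{The case $e=n-m$}

Here the Euler series need not be small, and we construct even classes directly. Fix a minimal prime $\fp$ of $(f)$, and write $D=S/\fp$, $\bar S=S/(f)$ and $r=r(\fp)$.

Let $\fn$ be the graded Lie algebra generated by the $\theta_j$. It consists of derivations of $S$ of negative degree, so it is finite dimensional and acts locally nilpotently. By \eqref{eqrel} it preserves $(f)$. It also preserves $\fp$, because the groups $\{\exp(\lambda\theta_j)\}_{\lambda\in\qq}$ are divisible and permute the finitely many minimal primes of $(f)$. We shall use repeatedly that an element of least degree in a non-zero graded $\fn$-stable subspace of $D$ lies in the ring of invariants $D^\fn$.

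Part (i) of the next lemma is the classical generic slice for a unipotent action, cf.~\cite{Ros}. A subscript $h$ means that $h$ is inverted.

\begin{lemma}\label{lemslice}
There are homogeneous elements $h,u_1,\dots,u_r\in S$, with $h$ mapping to a non-zero element of $D^\fn$, such that
\begin{enumerate}
\item[(i)] $D_h=D^\fn_h[u_1,\dots,u_r]$ is a polynomial ring over $D^\fn_h$,
\item[(ii)] the $m\times r$ matrix $(\theta_ju_a)$ has a left inverse over $D_h$,
\item[(iii)] the ideal $\fp\bar S_h$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fn$ acts non-trivially on $D$, choose a non-zero element $\eta_1$ of least degree in its image in $\operatorname{Der}D$. It is central there, so $\eta_1D$ is $\fn$-stable and contains a non-zero homogeneous invariant $h_1=\eta_1u_1$. The derivation $\eta_1/h_1$ of $D_{h_1}$ is locally nilpotent and maps $u_1$ to $1$. By Taylor's formula, $D_{h_1}=(\ker\eta_1)_{h_1}[u_1]$.

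Repeat this with the graded domain $\ker\eta_1$, on which $\fn$ acts through a smaller quotient. After $\rho$ steps the action is trivial. We have then obtained a homogeneous invariant $h\neq0$ with $D_h=D^\fn_h[u_1,\dots,u_\rho]$, and elements $\eta_a\in\fn$ for which $(\eta_au_b)$ is triangular and invertible over $D_h$. In particular, $\fn$ spans a space of derivations of dimension $\rho$ over the field of fractions of $D$. By \eqref{eqrel} every element of $\fn$ acts on $D$ as a $D$-linear combination of the $\theta_j$. Hence $\rho=r$, and (ii) follows.

Finally, for large $N$ the ideal $\{g\in S\mid g\fp^N\subseteq(f)\}$ is not contained in $\fp$. It is homogeneous and $\fn$-stable. So it contains a homogeneous element which maps to a non-zero invariant in $D$. Multiplying $h$ by this element gives (iii).
\end{proof}

\begin{prop}\label{propci}
If $e=n-m$, then $H^\even(A)$ contains $e$ algebraically independent homogeneous classes.
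\end{prop}

\begin{proof}
By \eqref{eqkrull} we have $\dim D-r=e$, and $\fp$ has height $m-r$.

We use Halperin's odd spectral sequence \cite{Hal}, \cite[Chapter 32]{FHT}. It filters $A$ by the degree plus the number $q$ of factors $y_j$, and it is multiplicative. It starts with the Koszul homology $E=\bigoplus_{q=0}^mE^q=H(A,d_{-1})$, where $E^0=\bar S$. The next differential $\partial$ is induced by $d_1$. This and all later differentials raise $q$.

\smallskip
\noindent\emph{Step 1: $E_h=\bar S_h\otimes\Lambda(\partial u_1,\dots,\partial u_r)$.}
It suffices to check this at a prime $\fq\supseteq(f)$ with $h\notin\fq$. By (iii) we have $\fq\supseteq\fp$. By (ii) the $d_{-1}$-cycles $d_1u_a$ are part of a basis of $\bigoplus_jS_\fq\,y_j$. The differentials of the other $m-r$ basis elements generate the ideal $(f)S_\fq$, which has height $m-r$. So they form a regular sequence, and the claim follows.

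\smallskip
\noindent\emph{Step 2: $H(E_h,\partial)$ is concentrated in $q=0$ and maps onto $D_h^\fn$.}
By Step 1 we can write $\partial g=\sum_a\partial_a(g)\,\partial u_a$ for $g\in\bar S_h$. The $\partial_a$ are homogeneous derivations of $\bar S_h$ with $\partial_au_b=\delta_{ab}$, and they commute because $\partial^2=0$. The operators $\partial/\partial y_j$ act on $E$, and applying them gives $\theta_j=\sum_a\theta_j(u_a)\,\partial_a$. By (ii) and (iii), the $\partial_a$ are in turn $\bar S_h$-linear combinations of the $\theta_j$. In particular, they induce the partial derivatives on the polynomial ring $D_h$.

For $k,l\geq0$ consider the ideal of $\bar S_h$ generated by $\fp^{k+1}$ and by the elements of $\fp^k$ of degree at most $l$. These ideals form a finite filtration, and they are stable under the $\theta_j$. Each successive quotient is a $D_h$-module generated by elements which are killed by all $\theta_j$, hence by all $\partial_a$. So the $\partial_a$ are locally nilpotent on these quotients, and therefore on $\bar S_h$.

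By Taylor's formula $\bar S_h=O[u_1,\dots,u_r]$, where $O$ is the common kernel of the $\partial_a$. Thus $(E_h,\partial)$ is the de Rham complex of this polynomial ring over $O$, and its cohomology is $O$. Comparing with (i) shows that $O\to D^\fn_h$ is onto.

\smallskip
\noindent\emph{Step 3: Every homogeneous $c\in hD^\fn$ has a power in the image of $H(A)\to D$.}
Choose homogeneous lifts $c_0\in h\bar S$ and $\tilde c\in O$ of $c$. By (iii) the difference $\nu=\tilde c-c_0$ satisfies $\nu^{N_0}=0$ for some $N_0$. So for large $N$ the element
\[
\tilde c^{\,N}=\sum_{k<N_0}\binom Nk c_0^{N-k}\nu^k
\]
is the image of a homogeneous $c_1\in h\bar S$. Then $\partial c_1$ vanishes in $E_h$, so it is killed by a power of $c_1$. By the Leibniz rule, some power $c_2$ of $c_1$ satisfies $\partial c_2=0$.

Since $h$ divides $c_2$, Step 2 shows that every class with $q>0$ in $H(E,\partial)$ is killed by a power of $c_2$. This applies to the image of $c_2$ under the next differential. So by the Leibniz rule a power of $c_2$ survives to the next page, where again its powers kill every class with $q>0$. As $q\leq m$, only finitely many differentials are non-zero. Hence some power of $c_2$ survives to the limit. It is represented by a cocycle of $A$ which $\psi$ maps to a power of $c$.

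\smallskip
By (i) the field of fractions of $D^\fn$ has transcendence degree $\dim D-r=e$. It is generated by the homogeneous elements of $hD^\fn$. Applying Step 3 to a transcendence basis chosen among them finishes the proof.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{theoC}}]
Let $A$ be the minimal model of $X$, and define $e$ by \eqref{eqe}. Since $b_0=1$, it suffices to prove the estimates for $t$ near $1$. The upper estimate is the first part of Proposition~\ref{propupper}.

By \eqref{eqkrull} we have $e\geq n-m$. If $e=n-m$, the lower estimate follows from Proposition~\ref{propci}. If $e>n-m$, then Propositions \ref{proplower} and \ref{propupper} give
\[
\sum_ib_{2i}t^{2i}=\frac{P(t)+\chi(t)}2\geq\frac c2\,(1-t)^{-e}-O\big((1-t)^{1-e}\big),
\]
which is again the lower estimate.

Finally, if $H^\even(X)$ is finite dimensional, then $e=0$. So $P$ is bounded on $[0,1)$, which means that $\dim H^*(X)<\infty$.
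\end{proof}

\section{The nilpotent Omnibus Conjecture}\label{secnil}

\begin{proof}[\textsc{Proof of Corollary \ref{corB}}]
Let $(\Lambda V,d)$ be the minimal model of a space $X$ from Theorem~\ref{theoA}. By (1) and (2), both $H^\even(\Lambda V,d)$ and $V^\even$ are finite dimensional. By (3) there is a surjective morphism $\varphi\colon(\Lambda V,d)\to(\qq[x],0)$ with $|x|=s$.

Any homogeneous basis of $V$ contains an element $v$ of degree $s$ with $\varphi(v)\neq0$. For degree reasons $\varphi$ kills $V^{<s}$, so it factors through $(\Lambda V^{\geq s},\bar d)$. The class of $v$ in this quotient is mapped to a non-zero multiple of $x$. Hence it is not nilpotent.
\end{proof}

Anick's conjecture \cite[Chapter 39, Problem 3]{FHT} can be stated as follows. For every finite Postnikov piece $Y$ and every $N$ there is a fibration $F\to E\to Y$ with $E$ rationally elliptic and $F$ $N$-connected. It is known for special classes of spaces \cite{JM,FJM}. The general strategy of \cite{FJM} is to adjoin only odd generators to the model of $Y$. Our examples show that this strategy cannot always succeed.

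\begin{prop}
Let $K$, $X$ and $s$ be as in Theorem~\ref{theoA}. Let $N\geq\max(s,\dim K)$, and let $Y$ be the $N$-th Postnikov section of $X$. If $F\to E\to Y$ is a fibration with $F$ $N$-connected and $\pi_\even(F)\otimes\qq=0$, then $\dim H^*(E)=\infty$.
\end{prop}

\begin{proof}
We may assume that all spaces are rational. The obstructions to lifting $X\to Y$ to $E$ lie in the groups $H^{j+1}(X;\pi_j(F))$ with $j>N$ odd. These vanish by Theorem~\ref{theoA}(1). Since $\pi_s(X)=\pi_s(Y)$, the composition of a lift with $K(\qq,s)\to X$ is injective on homotopy groups. So $\cat E=\infty$ by the mapping theorem.
\end{proof}

Thus a proof of Anick's conjecture has to allow even-degree homotopy in the fibre. We do not know whether elliptic approximations of these Postnikov pieces exist.

\end{document}
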